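\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of an extension of Bougerol's identity involving a Cauchy variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eqd}{\stackrel{(d)}{=}}
\newcommand{\hB}{\hat{B}}
\newcommand{\hbe}{\hat{\beta}}
\newcommand{\la}{\lambda}

\begin{document}
\maketitle

\begin{abstract}
For a standard Brownian motion $B$, write $A_t=\int_0^te^{2B_u}du$ and
$Z_t=e^{-B_t}A_t$. Hariya extended Bougerol's identity to
\begin{align*}
 &\bigl(e^{B_\tau}\sinh x+\beta(A_\tau),\,
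 Ce^{B_\tau}\cosh x+\hbe(A_\tau),\,Z_\tau\bigr)\\
 &\eqd\bigl(\sinh(x+B_\tau),\,C\cosh(x+B_\tau),\,Z_\tau\bigr),
\end{align*}
where $x\in\R$, $\tau$ is a finite stopping time of $Z$, and the Brownian
motions $B,\beta,\hbe$ and the standard Cauchy variable $C$ are independent.
His proof relies on the Matsumoto--Yor theorem giving the conditional law of
$B_\tau$. We prove the identity from first principles, by applying Girsanov's
theorem to one bounded martingale and integrating over its parameter. The
conditional law is not needed, and comes out as a corollary.
\end{abstract}

\section{Introduction}\label{s:intro}

Given a Brownian motion $B=\{B_t\}_{t\ge0}$, consider the two processes
\[
 A_t:=\int_0^te^{2B_u}\,du,\qquad Z_t:=e^{-B_t}A_t,\qquad t\ge0 .
\]
If $\beta$ is a second Brownian motion, independent of $B$, then for each
$t>0$ and $x\in\R$,
\begin{equation}\label{e:boug}
 e^{B_t}\sinh x+\beta(A_t)\eqd\sinh(x+B_t).
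\end{equation}
This is due to Bougerol \cite{bou} for $x=0$, and to Alili and Gruet
\cite{ag} in general. The usual proof, by Alili, Dufresne and Yor
\cite{ady}, combines a stochastic differential equation with time reversal
from the fixed time $t$.

Hariya \cite{har} found that two more coordinates can be added to
\eqref{e:boug}, and that $t$ can be replaced by a stopping time of $Z$. To
state his theorem, let $\Z_t$ be the $\sigma$-field generated by
$\{Z_u\}_{u\le t}$ and the null sets. By a \emph{stopping time of $Z$} we
mean a random time $\tau$ with $\{\tau<t\}\in\Z_t$ for all $t>0$. We write
$\Z_\tau$ for the $\sigma$-field of events $\Gamma\in\bigvee_t\Z_t$ with
$\Gamma\cap\{\tau<t\}\in\Z_t$ for all $t>0$. These definitions cover the
natural filtration of $Z$ as well as its usual augmentation. The first time
that a process $X$ hits the level $a$ is denoted by $\tau_a(X)$.

\begin{thm}\label{t:main}
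Let the Brownian motions $B,\beta,\hbe,\hB$ and the standard Cauchy variable
$C$ be independent. Let $x\in\R$, let $\tau$ be an a.s.\ finite stopping time
of $Z$, and let $V$ be a $\Z_\tau$-measurable random variable. Then
\begin{equation}\label{e:cauchy}
\begin{split}
 &\bigl(e^{B_\tau}\sinh x+\beta(A_\tau),\,
 Ce^{B_\tau}\cosh x+\hbe(A_\tau),\,V\bigr)\\
 &\eqd\bigl(\sinh(x+B_\tau),\,C\cosh(x+B_\tau),\,V\bigr)
\end{split}
\end{equation}
and
\begin{equation}\label{e:hit}
\begin{split}
 &\bigl(e^{B_\tau}\sinh x+\beta(A_\tau),\,
 \tau_{e^{B_\tau}\cosh x}(\hB)+A_\tau,\,V\bigr)\\
 &\eqd\bigl(\sinh(x+B_\tau),\,\tau_{\cosh(x+B_\tau)}(\hB),\,V\bigr).
\end{split}
\end{equation}
\end{thm}

The choice $V=Z_\tau$ gives \cite[Theorem~1.1]{har}. We allow a general $V$
because it costs nothing in the proof.

The argument in \cite{har} has two parts. The first is a theorem of
Matsumoto and Yor \cite[Proposition~1.7]{myI}, which says that the
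conditional law of $A_\tau$ given $Z_\tau$ is a generalized inverse Gaussian
(GIG) law. It is quoted from their study of $Z$ as a diffusion in its own
filtration \cite{myI,myII}. The second part is a series of integral
identities for GIG laws. The path-level extensions in \cite{har22} take the
Matsumoto--Yor theorem as an input too. The short argument of Hariya and
Matsumura \cite{hm} concerns a different extension of \eqref{e:boug}, at a
fixed time and without $Z$. We know of no earlier proof of
Theorem~\ref{t:main} that avoids the Matsumoto--Yor theorem.

The aim of this note is to give a proof that needs neither of these two
parts. We use no Markov property of $Z$, no time reversal or inversion, and
no special functions. Everything follows from one formula.

\begin{prop}\label{p:key}
Let $\tau$ be an a.s.\ finite stopping time of $Z$. For all
$\Gamma\in\Z_\tau$, $r>0$ and $y\in\R$,
\begin{equation}\label{e:key}
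 \ex\Bigl[\exp\Bigl(-re^{B_\tau}\cosh y-\frac{r^2}{2}A_\tau\Bigr);\,\Gamma\Bigr]
 =\ex\bigl[\exp\{-r\cosh(y+B_\tau)\};\,\Gamma\bigr].
\end{equation}
\end{prop}

We obtain \eqref{e:key} by integrating a Girsanov formula over its
parameter. The addition formula for $\cosh$ then shows that \eqref{e:key}
equates the joint Laplace transforms of the two sides of \eqref{e:hit}.

\begin{rem}\label{r:credit}
(1) For a deterministic $\tau$ and $\Gamma$ the whole space, \eqref{e:key} is
due to Jakubowski and Wi\'sniewolski \cite[Proposition~2.4]{jw}, who use the
Feynman--Kac formula. In \cite[Subsection~3.1]{har}, a version with a weight
$f(Z_t)$ is deduced from Theorem~\ref{t:main}. There the formula is also
expanded by the addition formula, and is shown, by an integration in $y$, to
be equivalent to a finite-time form of Dufresne's identity. Our passage from
\eqref{e:hit} to \eqref{e:cauchy} by subordination is the one in \cite{har}.

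\noindent
(2) The Girsanov formula, Lemma~\ref{l:gir} below, is not new. It is a form
of the absolute continuity relation of Donati-Martin, Matsumoto and Yor
\cite{dmy} for the transformations $B\mapsto B-\log(1+\alpha A)$, which leave
$Z$ unchanged. Related changes of measure appear in \cite{my99,gk}. We prove
the lemma in full. Our contribution is the direct route from it to
Proposition~\ref{p:key}, and from there to the theorem.
\end{rem}

Section~\ref{s:proofs} contains the whole proof: Proposition~\ref{p:key} is
established in Subsection~\ref{ss:key}, and Theorem~\ref{t:main} in
Subsection~\ref{ss:main}. In Section~\ref{s:related} we deduce from the
theorem both the second identity of \cite{har} and the Matsumoto--Yor
conditional law. Section~\ref{s:concl} contains two closing comments.

All Brownian motions are one-dimensional and start from $0$, and
$X^{(\mu)}_t:=X_t+\mu t$. Results of \cite{har} are numbered as in its arXiv
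version of November 2018.

\section{Proofs}\label{s:proofs}

Besides It\^o's formula and Girsanov's theorem, we use two textbook facts.
The first is that for $a>0$ and $\la\ge0$,
\begin{equation}\label{e:lt}
 \ex\bigl[e^{-\la^2\tau_a(\hB)/2}\bigr]=e^{-\la a}.
\end{equation}
The second is the uniqueness theorem for Laplace transforms: two finite Borel
measures on $\R^2$ coincide if their Laplace transforms are finite and equal
on a nonempty open set.

\subsection{Proof of Proposition~\ref{p:key}}\label{ss:key}

For $v>0$ and $b\in\R$, put
\[
 g(v,b):=\frac1v\exp\Bigl(-\frac{e^{2b}}{2v}\Bigr).
\]
Differentiation gives
\begin{equation}\label{e:pde}
 \partial_bg=-\frac{e^{2b}}{v}\,g,\qquad
 \frac12\partial_b^2g=\Bigl(\frac{e^{4b}}{2v^2}-\frac{e^{2b}}{v}\Bigr)g
 =e^{2b}\,\partial_vg .
\end{equation}

\begin{lem}\label{l:gir}
Let $s,t>0$ and $\Gamma\in\Z_t$. For every Borel function
$f:(0,\infty)\to[0,\infty)$,
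\begin{equation}\label{e:gir}
 g(s,0)\,\ex\Bigl[f\Bigl(\frac{e^{B_t}}{s}\Bigr);\,\Gamma\Bigr]
 =\ex\Bigl[g(s-A_t,B_t)\,f\Bigl(\frac{e^{B_t}}{s-A_t}\Bigr);\,
 \Gamma\cap\{A_t<s\}\Bigr].
\end{equation}
\end{lem}

\begin{proof}
Take $a\in(0,s)$ and let $\sigma:=\inf\{u\ge0;\,A_u\ge a\}$. The process
\[
 D_u:=g(s-A_{u\wedge\sigma},B_{u\wedge\sigma})/g(s,0)
\]
starts from $1$, and is positive and bounded since $0<g(v,b)\le1/v$. By
It\^o's formula and \eqref{e:pde},
\[
 dD_u=-D_u\,\frac{e^{2B_u}}{s-A_u}\,dB_u\qquad\text{for }u\le\sigma .
\]
Hence $D$ is a martingale. By Girsanov's theorem,
\[
 W_u:=B_u+\int_0^{u\wedge\sigma}\frac{dA_v}{s-A_v}
 =B_u+\log\frac{s}{s-A_{u\wedge\sigma}},\qquad 0\le u\le t,
\]
is a Brownian motion under the probability measure $d\Q:=D_t\,d\pr$.

Let $A^W$ and $Z^W$ be formed from $W$ as $A$ and $Z$ are formed from $B$.
For $u\le t\wedge\sigma$,
\begin{equation}\label{e:alg}
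 \frac{e^{W_u}}{s}=\frac{e^{B_u}}{s-A_u},\qquad
 A^W_u=\int_0^u\frac{s^2\,dA_v}{(s-A_v)^2}=\frac{sA_u}{s-A_u},\qquad
 Z^W_u=Z_u .
\end{equation}
Set $a':=sa/(s-a)$. If $A_t<a$, then $t<\sigma$ and $A^W_t<a'$. Otherwise
$\sigma\le t$ and $A^W_t\ge A^W_\sigma=a'$. Thus $\{A^W_t<a'\}=\{A_t<a\}$,
and on this event \eqref{e:alg} holds throughout $[0,t]$.

Up to a null set, $\Gamma=\{Z|_{[0,t]}\in H\}$ for a Borel set $H$ of paths.
Therefore
\begin{align*}
 \ex\Bigl[f\Bigl(\frac{e^{B_t}}{s}\Bigr);\,\Gamma\cap\{A_t<a'\}\Bigr]
 &=\ex_\Q\Bigl[f\Bigl(\frac{e^{W_t}}{s}\Bigr);\,Z^W\in H,\ A^W_t<a'\Bigr]\\
 &=\ex\Bigl[\frac{g(s-A_t,B_t)}{g(s,0)}\,
 f\Bigl(\frac{e^{B_t}}{s-A_t}\Bigr);\,\Gamma\cap\{A_t<a\}\Bigr].
\end{align*}
As $a\uparrow s$ we have $a'\uparrow\infty$, and monotone convergence yields
\eqref{e:gir}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
First let $t>0$ be fixed and $\Gamma\in\Z_t$. Multiply \eqref{e:gir} by
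$e^{-r^2s/2}$, integrate over $s>0$, and move this integral inside the
expectations by Tonelli's theorem. Writing $v=s$ on the left and $v=s-A_t$ on
the right, we get
\begin{align*}
 &\ex\Bigl[\int_0^\infty\frac{dv}{v}\,f\Bigl(\frac{e^{B_t}}{v}\Bigr)
 \exp\Bigl(-\frac1{2v}-\frac{r^2v}{2}\Bigr);\,\Gamma\Bigr]\\
 &=\ex\Bigl[\int_0^\infty\frac{dv}{v}\,f\Bigl(\frac{e^{B_t}}{v}\Bigr)
 \exp\Bigl(-\frac{e^{2B_t}}{2v}-\frac{r^2v}{2}-\frac{r^2}{2}A_t\Bigr);\,
 \Gamma\Bigr].
\end{align*}
The substitution $v=e^{y+B_t}/r$, made on both sides, turns this into
\begin{align*}
 &\int_\R dy\,f(re^{-y})\,\ex\bigl[\exp\{-r\cosh(y+B_t)\};\,\Gamma\bigr]\\
 &=\int_\R dy\,f(re^{-y})\,
 \ex\Bigl[\exp\Bigl(-re^{B_t}\cosh y-\frac{r^2}{2}A_t\Bigr);\,\Gamma\Bigr].
\end{align*}
Both expectations are continuous in $y$, and $f$ is arbitrary. This proves
\eqref{e:key} at the time $t$.

Now let $\Gamma\in\Z_\tau$ and $\rho_n:=(\lfloor n\tau\rfloor+1)/n$. For each
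$k\ge1$, the event $\Gamma\cap\{\rho_n=k/n\}$ belongs to $\Z_{k/n}$. Applying
the fixed-time case to these events and summing over $k$ gives \eqref{e:key}
with $\rho_n$ in place of $\tau$. Since $\rho_n\to\tau$ and the integrands lie
in $[0,1]$, bounded convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}

Denote the left-hand side of \eqref{e:hit} by $(U,T,V)$ and its right-hand
side by $(U',T',V)$. Let $\la>|\theta|$, and write $\la=r\cosh w$ and
$\theta=r\sinh w$ with $r>0$ and $w\in\R$. Integrating out $\beta$ and $\hB$
with the help of \eqref{e:lt}, we find
\begin{align*}
 \ex\bigl[e^{-\theta U-\la^2T/2}\bigm|B\bigr]
 &=\exp\Bigl\{-e^{B_\tau}(\theta\sinh x+\la\cosh x)
 -\frac{\la^2-\theta^2}{2}A_\tau\Bigr\}\\
 &=\exp\Bigl\{-re^{B_\tau}\cosh(w+x)-\frac{r^2}{2}A_\tau\Bigr\},\\[1ex]
 \ex\bigl[e^{-\theta U'-\la^2T'/2}\bigm|B\bigr]
 &=\exp\{-\theta\sinh(x+B_\tau)-\la\cosh(x+B_\tau)\}\\
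 &=\exp\{-r\cosh(w+x+B_\tau)\}.
\end{align*}
These are the two integrands in \eqref{e:key}, with $y=w+x$. So for every
$\Gamma\in\Z_\tau$, the measures
\[
 \pr\bigl(\{(U,T)\in\cdot\,\}\cap\Gamma\bigr)\quad\text{and}\quad
 \pr\bigl(\{(U',T')\in\cdot\,\}\cap\Gamma\bigr)
\]
have finite and equal Laplace transforms on the open set
$\{(\theta,\kappa);\,\kappa>\theta^2/2\}$. They therefore coincide, and
letting $\Gamma$ range over $\sigma(V)$ proves \eqref{e:hit}.

As $\hbe$ is independent of both triples, \eqref{e:hit} implies
\[
 (U,\hbe(T),V)\eqd(U',\hbe(T'),V).
\]
Condition on $B$ and $\beta$, which determine $U$, $U'$ and $V$. By
\eqref{e:lt}, the conditional characteristic functions of $\hbe(T)$ and
$\hbe(T')$ at $\xi\in\R$ are
\[
 \exp\Bigl(-|\xi|e^{B_\tau}\cosh x-\frac{\xi^2}{2}A_\tau\Bigr)
 \quad\text{and}\quad\exp\{-|\xi|\cosh(x+B_\tau)\}.
\]
Since $\ex[e^{i\xi C}]=e^{-|\xi|}$, these are also the conditional
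characteristic functions of $Ce^{B_\tau}\cosh x+\hbe(A_\tau)$ and
$C\cosh(x+B_\tau)$, respectively. This proves \eqref{e:cauchy}. \qed

\section{Some related results}\label{s:related}

This section is not needed for Theorem~\ref{t:main}. We keep the notation
$U,T,U',T'$ and assume that $0<\tau<\infty$ a.s. Recall from
\cite[Section~3.5]{ks} that for $a,\mu>0$ and $\kappa\ge0$,
\begin{gather}
 \ex\bigl[e^{-\kappa\tau_a(\hB^{(\mu)})}\bigr]
 =\exp\bigl\{-a\bigl(\sqrt{\mu^2+2\kappa}-\mu\bigr)\bigr\},\label{e:iglt}\\
 \pr\bigl(\tau_a(\hB^{(\mu)})\in dv\bigr)
 =\frac{a}{\sqrt{2\pi v^3}}\exp\Bigl\{-\frac{(a-\mu v)^2}{2v}\Bigr\}\,dv,
 \quad v>0.\label{e:igd}
\end{gather}

After its second coordinates are divided by $Z_\tau$, the next identity is
\cite[Theorem~1.2]{har}. There it has a separate proof; we observe that it
follows from \eqref{e:hit}.

\begin{prop}\label{p:second}
For $x\in\R$, put $M:=\cosh x/Z_\tau$. Then
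\begin{equation}\label{e:second}
\begin{split}
 &\bigl(e^{B_\tau}\sinh x+\beta(A_\tau),\,A_\tau,\,Z_\tau\bigr)\\
 &\eqd\bigl(\sinh(x+B_\tau),\,\tau_{\cosh(x+B_\tau)}(\hB^{(M)}),\,Z_\tau\bigr).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
For $\kappa\ge0$, let $\Lambda:=\sqrt{M^2+2\kappa}-M$, which is a function of
$Z_\tau$. By \eqref{e:hit} with $V=Z_\tau$,
\[
 \ex\bigl[h(U,Z_\tau)e^{-\Lambda^2T/2}\bigr]
 =\ex\bigl[h(U',Z_\tau)e^{-\Lambda^2T'/2}\bigr]
\]
for every bounded Borel function $h$. Now integrate out $\hB$, using
\eqref{e:lt}. On the left, $e^{B_\tau}\cosh x=MA_\tau$, so the exponential
becomes $\exp\{-(\Lambda M+\Lambda^2/2)A_\tau\}=e^{-\kappa A_\tau}$. On the
right it becomes $\exp\{-\Lambda\cosh(x+B_\tau)\}$. By \eqref{e:iglt}, this is
the conditional Laplace transform at $\kappa$, given $B$, of
$\tau_{\cosh(x+B_\tau)}(\hB^{(M)})$. As $h$ and $\kappa$ are arbitrary,
\eqref{e:second} follows.
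\end{proof}

We can now recover the result of Matsumoto and Yor in the form in which
\cite{har} uses it.

\begin{prop}\label{p:my}
For almost every $\mu$ under the law of $1/Z_\tau$, the conditional law of
$A_\tau$ given $1/Z_\tau=\mu$ is proportional to
\[
 \frac1v\exp\Bigl(-\frac1{2v}-\frac{\mu^2v}{2}\Bigr)dv,\qquad v>0 .
\]
\end{prop}

\begin{proof}
Let $m$ and $n$ be the conditional laws of $A_\tau$ and $\sinh B_\tau$. Take
$x=0$ in \eqref{e:second} and condition on the last coordinate. By
\eqref{e:igd}, with $a=\sqrt{1+u^2}$,
\[
 \frac{e^{-u^2/(2v)}}{\sqrt{2\pi v}}\,du\,m(dv)
 =\frac{a}{\sqrt{2\pi v^3}}\exp\Bigl\{-\frac{(a-\mu v)^2}{2v}\Bigr\}\,n(du)\,dv
\]
as measures on $\R\times(0,\infty)$. Multiplication by
$\sqrt{2\pi v}\,e^{u^2/(2v)}$ separates the variables:
\[
 du\,m(dv)=ae^{\mu a}\,n(du)\times
 \frac1v\exp\Bigl(-\frac1{2v}-\frac{\mu^2v}{2}\Bigr)dv .
\]
Integrating over $u\in[0,1]$ gives the claim.
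\end{proof}

\section{Concluding Remarks}\label{s:concl}

The function $g(v,b)$ is $2\pi$ times the planar heat kernel at time $v$ and
distance $e^b$, and the second relation in \eqref{e:pde} is the radial heat
equation. The reason that $Z$ can be carried along in Theorem~\ref{t:main} is
the last equality in \eqref{e:alg}: the Girsanov shift associated with $g$
multiplies $e^{B_u}$ and $A_u$ by the same factor.

Hariya \cite[Section~4]{har} asks for an explanation, through It\^o's formula
and stochastic differential equations, of why \eqref{e:boug} remains true
jointly with $Z_t$. The proof above explains this by It\^o calculus and a
change of measure. It does not give a pathwise coupling in terms of the
equation of \cite{ady}, which is the form in which the question is posed
there.

\end{document}
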